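\documentclass[10pt]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\dd}{\mathrm d}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
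\newcommand{\fX}{\mathfrak X}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tol}{Tol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Non-maximal Anosov $\PU_{2,n+1}$-representations]
{Non-maximal Anosov $\PU_{2,n+1}$-representations via a parallel skew form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang proved that each non-maximal Toledo invariant is attained by an
unbounded family, of explicit positive codimension, of irreducible
quasi-isometric embeddings of a closed surface group into $\mathrm{PU}_{2,n+1}$.
We give a short proof of a stronger statement, in which the family is open.
By evaluating a parallel skew form on two summands of a $4$-cyclic harmonic
bundle, we show that its monodromy is Anosov, as Li and Zhang conjectured.
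One explicit stable Higgs bundle for each Toledo value then replaces the study
of moduli spaces of cyclic Higgs bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface group representation into a Hermitian Lie group is discrete and
faithful as soon as its Toledo invariant is maximal \cite{BIW}. For the other
values of the invariant, one can ask whether representations with good geometry
exist, and how many there are. Li and Zhang \cite{LZ} recently found large
families of them in $\PU_{2,n+1}$, for every non-maximal value.

This paper gives a simpler proof of their main theorem. We establish the Anosov
property, which is stronger than the quasi-isometry property proved in
\cite{LZ} and turns out to have a shorter proof. Since it is an open condition,
no dimension count is needed afterwards.

\subsection{Non-maximal representations}

Throughout, $\Gamma$ is the fundamental group of a closed oriented surface $S$
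of genus $g\geqslant2$, and $G=\PU_{2,n+1}$ with $n\geqslant1$. The character
variety $\fX=\Hom^{\mathrm{red}}(\Gamma,G)/G$ has real dimension
$(2g-2)\dim G$. We normalize the Toledo invariant as in \cite{BGG,LZ}, so that
its non-maximal values form the set
\[
\mathscr T_*=\frac{2\gcd(n+1,2)}{n+3}\,\Z\cap\bigl(-4(g-1),\,4(g-1)\bigr).
\]
Each level set $\fX_t=\Tol^{-1}(t)$ is open and closed in $\fX$. A
representation is \emph{irreducible} if it preserves no proper nonzero subspace
of $\C^{2,n+1}$.

The symmetric space $\cX$ of $G$ is the space of positive $2$-planes in
$\C^{2,n+1}$. By the Cartan decomposition, for $P,P'\in\cX$ there are an
orthonormal basis $b_1,\dots,b_{n+3}$ of $\C^{2,n+1}$ and unique numbers
$\sigma_1\geqslant\sigma_2\geqslant0$ such that
\begin{equation}\label{eq:cartan}
P=\operatorname{span}(b_1,b_2),\qquad
P'=\operatorname{span}\bigl(\cosh\sigma_1\,b_1+\sinh\sigma_1\,b_3,\
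\cosh\sigma_2\,b_2+\sinh\sigma_2\,b_4\bigr).
\end{equation}
We write $\sigma_i=\sigma_i(P,P')$. The distance from $P$ to $P'$ is
proportional to $(\sigma_1^2+\sigma_2^2)^{1/2}$. Fix $o\in\cX$ and a word length
$|\cdot|$ on $\Gamma$. For $A\in\UU_{2,n+1}$, the numbers $\sigma_i(o,Ao)$ are
the logarithms of the two largest singular values of $A$. We call
$\rho\colon\Gamma\to G$ \emph{Anosov} if there are $c,C>0$ such that
\begin{equation}\label{eq:anosov}
(\sigma_1-\sigma_2)\bigl(o,\rho(\eta)o\bigr)\geqslant c\,|\eta|-C
\qquad\text{for all }\eta\in\Gamma.
\end{equation}
This condition does not depend on $o$. By \cite{KLP,BPS}, it is the usual Anosov
property with respect to the stabilizer of an isotropic line. It implies at once
that the orbit maps are quasi-isometric embeddings. As $\Gamma$ is torsion-free,
$\rho$ is then discrete and faithful.

\begin{theorem}\label{thm:main}
Let $t\in\mathscr T_*$.
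\begin{enumerate}
\item There is a connected open subset $\mathscr U_t\subset\fX_t$ which is a
smooth manifold of dimension $\dim_\R\fX$, is not relatively compact in $\fX_t$,
and contains only classes of irreducible Anosov representations.
\item For each $1\leqslant k\leqslant\dim_\R\fX$, there is an immersion
$\iota_t\colon\R^k\to\mathscr U_t$ whose image is not relatively compact in
$\fX_t$. The representations in this image are irreducible, discrete and
faithful, and their orbit maps are quasi-isometric embeddings.
\end{enumerate}
\end{theorem}

The main theorem of Li and Zhang \cite[Theorem 1.1]{LZ} follows from part (2) by
taking $M_t=\R^k$ with
\[
k=\dim_\R\fX-
\begin{cases}
10(g-1), & (n+3)t\in4\Z,\\
10(g-1)+2(n-1), & \text{otherwise}.
\end{cases}
\]

\subsection{Cyclic Higgs bundles and the Anosov property}

Fix a complex structure $X$ on $S$, with canonical bundle $\cK$. Following
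\cite{LZ}, we use $4$-cyclic Higgs bundles
\begin{equation}\label{eq:cycle}
\cE_0\xrightarrow{\ \tau\ }\cE_1\xrightarrow{\ \alpha\ }\cE_2
\xrightarrow{\ \beta\ }\cE_3\xrightarrow{\ \gamma\ }\cE_0
\end{equation}
of ranks $(1,1,n,1)$, where the arrows are twisted by $\cK$ and $\tau$ is an
isomorphism. A harmonic metric for which the summands are orthogonal determines a
representation $\rho\colon\Gamma\to G$ and a $\rho$-equivariant map
$f\colon\wX\to\cX$.

\begin{theorem}\label{thm:gap}
For every $4$-cyclic harmonic bundle on $X$ with $\Tol(\rho)>-4(g-1)$, there is
$c>0$ such that
\[
(\sigma_1-\sigma_2)\bigl(f(x),f(y)\bigr)\geqslant c\,d_{\mathrm{hyp}}(x,y)
\qquad\text{for all }x,y\in\wX.
\]
In particular, $\rho$ is Anosov and $f$ is a bi-Lipschitz embedding.
\end{theorem}

The bundles \eqref{eq:cycle} are those of type I in \cite{LZ}. Their duals are
the bundles of type II, and they have complex conjugate monodromy. Hence
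Theorem~\ref{thm:gap} covers all the representation loci of \cite{LZ} and proves
\cite[Conjecture 1(2)]{LZ}.

\subsection{Earlier work and the method of proof}

To our knowledge, \cite{LZ} contains the only earlier proof of its main theorem.
There, $M_t$ is a moduli space of cyclic Higgs bundles over a varying Riemann
surface. The proof uses the deformation theory of Higgs pairs, a comparison of
stability conditions, the joint moduli space over Teichm\"uller space, and an
infinitesimal rigidity theorem of Collier, Toulisse and Wentworth (see also
\cite{LZrig}). We replace all of this by the openness of the Anosov condition.
Accordingly, we do not recover the description of those moduli spaces. Nor do we
treat the results of \cite{LZ} on alternating surfaces and domains of
discontinuity.

The idea of obtaining a singular value gap from a gradient inequality for one
component of a parallel section is due to Filip \cite{Fil}. Zhang \cite{Zha}
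extended it from variations of Hodge structure to cyclic Higgs bundles, and his
work gives the Anosov property for $n=1$, as noted in \cite[Section 3.4]{LZ}.
For general $n$, Li and Zhang apply the idea to the Pl\"ucker vector of a
positive plane, which bounds $\sigma_1$ from below. We apply it to a skew form of
rank four, which for $n=1$ corresponds to the positive vectors used by Filip and
Zhang. The new point is Lemma~\ref{lem:skew}: this form satisfies the required
inequalities for every $n$. An elementary flow argument then takes the place of
Filip's index estimates and of the Hessian computation in \cite{LZ}. A different
method, based on nested cones, was used by Bronstein, Davalo and Li \cite{BDL}
for other families of cyclic Higgs bundles, including those of maximal
$\mathrm{SO}_{2,n+1}$-representations.

Two more ingredients come from \cite{LZ}, and both are proved here in full. One is
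the maximum principle in Lemma~\ref{lem:max}. The other is the choice of degrees
and the fiber product in Proposition~\ref{prop:stable}. In that construction, we
use explicit direct images of line bundles where \cite{LZ} uses a lemma of
Ballico on general stable bundles.

Beyond textbook material, the proof relies on the nonabelian Hodge correspondence
(Fact~\ref{fact:NAH}), and on the openness of the Anosov condition and the usual
smoothness criterion for $\fX$ (Fact~\ref{fact:char}).

\subsection*{Organization}
Section~\ref{sec:cyclic} compares the norms of $\beta$ and $\tau$.
Section~\ref{sec:anosov} proves Theorem~\ref{thm:gap}. Section~\ref{sec:stable}
constructs the stable bundles and deduces Theorem~\ref{thm:main}.

\section{\texorpdfstring{$4$}{4}-cyclic harmonic bundles}\label{sec:cyclic}

\subsection{Harmonic metrics and monodromy}

Write $\mu(\cF)$ for the slope of a vector bundle $\cF$, and fix an area form
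$\omega_X$ on $X$ of total area $1$. A Higgs bundle $(\cE,\Phi)$ is
\emph{stable} if $\mu(\cF)<\mu(\cE)$ for all $\Phi$-invariant subbundles
$\cF\neq0,\cE$.

\begin{definition}
A \emph{$4$-cyclic Higgs bundle} is a sum
$\cE=\cE_0\oplus\cE_1\oplus\cE_2\oplus\cE_3$ of holomorphic bundles of ranks
$(1,1,n,1)$, with a Higgs field $\Phi=\tau+\alpha+\beta+\gamma$ made of
holomorphic maps $\cE_j\to\cE_{j+1}\otimes\cK$ as in \eqref{eq:cycle}, where
$\tau$ is an isomorphism. A \emph{$4$-cyclic harmonic bundle} carries in addition
a Hermitian metric $h$ for which the $\cE_j$ are orthogonal and whose Chern
connection $\nabla$ satisfies
\begin{equation}\label{eq:hitchin}
F(\nabla)+[\Phi,\Phi^*]=-2\pi\iu\,\mu(\cE)\,\omega_X\otimes\id_\cE.
\end{equation}
\end{definition}

Given such a metric, let $\langle\cdot,\cdot\rangle$ be the Hermitian form of
signature $(2,n+1)$ obtained from $h$ by changing its sign on $\cE_0\oplus\cE_2$.
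The self-adjoint $1$-form $\Phi+\Phi^*$ exchanges $\cE_0\oplus\cE_2$ and
$\cE_1\oplus\cE_3$, so the connection $\mathrm D=\nabla+\Phi+\Phi^*$ preserves
$\langle\cdot,\cdot\rangle$. Its curvature is scalar by \eqref{eq:hitchin}. Its
projective monodromy is thus a representation $\rho\colon\Gamma\to G$, and the
Toledo invariant of $\rho$ is \cite{BGG}
\begin{equation}\label{eq:toledo}
\Tol(\rho)=2(\deg\cE_1+\deg\cE_3)-4\mu(\cE).
\end{equation}

We use the nonabelian Hodge correspondence in the following form.

\begin{fact}\label{fact:NAH}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Hit,Sim}.)} On a stable Higgs bundle, \eqref{eq:hitchin} has
a solution $h$, unique up to a positive constant. The projective monodromy of
$\mathrm D$ is irreducible.
\item \textup{(\cite[Propositions 2.5 and 3.13]{BGG}.)} Let $\mathcal M$ be the
moduli space of polystable $\UU_{2,n+1}$-Higgs bundles on $X$ whose two summands
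have given degrees. The monodromy map $\mathcal M\to\fX$ is a homeomorphism
followed by a $(\UU_1)^{2g}$-fibration over a union of components of $\fX$. In
particular, it is continuous and proper.
\end{enumerate}
\end{fact}

A stable $4$-cyclic Higgs bundle, equipped with this solution $h$, is a
$4$-cyclic harmonic bundle. The argument is standard (compare \cite{Bar}). Let
$T$ act on $\cE_j$ by $(\iu)^j$. Then $T\Phi T^{-1}=\iu\,\Phi$, so $T^*h$ also
solves \eqref{eq:hitchin}. Uniqueness and $T^4=\id$ give $T^*h=h$, and therefore
the eigenspaces $\cE_j$ of $T$ are orthogonal.

\subsection{An estimate from the Hitchin equation}

\begin{lemma}[{compare \cite[Lemma 2.5]{LZ}}]\label{lem:max}
A $4$-cyclic harmonic bundle with $\Tol(\rho)>-4(g-1)$ satisfies
$|\beta|<|\tau|$ at every point of $X$.
\end{lemma}

\begin{proof}
In a local coordinate $z=x+\iu\,y$, identify the four arrows with their
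coefficients of $\dd z$. Write the curvature of $\cE_j$ as
$R_j\,\dd z\wedge\dd\bar z$ and the right side of \eqref{eq:hitchin} as
$\kappa\,\dd z\wedge\dd\bar z$. The equation reads
\begin{align*}
R_0&=\kappa+|\tau|^2-|\gamma|^2, & R_1&=\kappa+|\alpha|^2-|\tau|^2,\\
R_2&=\kappa+\beta^*\beta-\alpha\alpha^*, & R_3&=\kappa+|\gamma|^2-|\beta|^2.
\end{align*}
Integrate $R_0+R_3-2\kappa$. Since $\deg\cE_0=\deg\cE_1+2(g-1)$, we obtain
\begin{equation}\label{eq:integral}
\frac1\pi\int_X\bigl(|\tau|^2-|\beta|^2\bigr)\,\dd x\,\dd y
=\deg\cE_0+\deg\cE_3-2\mu(\cE)=\tfrac12\Tol(\rho)+2(g-1)>0.
\end{equation}

Away from its zeros, a holomorphic section $s$ of a Hermitian bundle with
curvature $R\,\dd z\wedge\dd\bar z$ satisfies
$\partial_z\partial_{\bar z}\log|s|^2\geqslant-h(Rs,s)/|s|^2$, with equality in
rank one. Applying this to $\tau$ and $\beta$ gives
\begin{align*}
\partial_z\partial_{\bar z}\log|\tau|^2&=2|\tau|^2-|\gamma|^2-|\alpha|^2,\\
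\partial_z\partial_{\bar z}\log|\beta|^2
&\geqslant2|\beta|^2-|\gamma|^2-|\beta\alpha|^2/|\beta|^2
\geqslant2|\beta|^2-|\gamma|^2-|\alpha|^2.
\end{align*}
Suppose that $|\beta|\geqslant|\tau|$ somewhere. Then $\beta$ has finitely many
zeros. The function $w=\log(|\beta|^2/|\tau|^2)$ is defined on their complement
and tends to $-\infty$ at each of them, so it attains a nonnegative maximum.
Moreover,
\[
\partial_z\partial_{\bar z}w\geqslant2|\tau|^2(\mathrm e^w-1)\geqslant2|\tau|^2w.
\]
By the strong maximum principle, $w$ is a nonnegative constant. This contradicts
\eqref{eq:integral}.
\end{proof}

\section{Anosov property}\label{sec:anosov}

\subsection{A distance estimate}

The next lemma is our substitute for the index estimates of
\cite[Section 2.2]{Fil} and \cite[Section 3.1]{LZ}.

\begin{lemma}\label{lem:flow}
Let $M$ be a complete connected Riemannian manifold, and let
$u\colon M\to[0,\infty)$ be a continuous function with discrete zero set $Z$.
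Suppose that $u$ is smooth with $|\dd u|\geqslant1$ on $M\setminus Z$. Then $Z$
is a single point $x$, and $u(y)\geqslant d(x,y)$ for all $y\in M$.
\end{lemma}

\begin{proof}
The flow of $-\grad u/|\grad u|^2$ on $M\setminus Z$ has speed at most $1$ and
decreases $u$ at unit rate. The maximal forward trajectory of a point $y$
therefore lives for time at most $u(y)$. By completeness it converges to a point
$p(y)$, which lies in $Z$ by maximality. Setting $p(x)=x$ for $x\in Z$, we have
\[
d\bigl(y,p(y)\bigr)\leqslant u(y)\qquad\text{for all }y\in M.
\]
Let $x\in Z$. Since $d(x,p(y))\leqslant d(x,y)+u(y)$ and $x$ is isolated in $Z$,
we have $p=x$ on an open neighborhood $N$ of $x$. Any trajectory converging to
$x$ enters $N$, and so do the trajectories of all nearby points. Thus the fibers
of $p$ are open. As $M$ is connected, $p$ is constant.
\end{proof}

\subsection{Norm comparison for a skew form}

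Let $b_1,\dots,b_{n+3}$ be an orthonormal basis of $\C^{2,n+1}$ with $b_1,b_2$
positive. In the corresponding coordinates, define the complex bilinear skew form
\begin{equation}\label{eq:omega}
\Omega(v,w)=(v_1w_2-v_2w_1)-(v_3w_4-v_4w_3).
\end{equation}

\begin{lemma}\label{lem:skew}
Let $e_0,e_1,e_2,e_3\in\C^{2,n+1}$ be pairwise orthogonal, with
$\langle e_j,e_j\rangle=(-1)^{j+1}$. Then
\[
|\Omega(e_1,e_3)|^2\geqslant1+|\Omega(e_0,e_3)|^2
\qquad\text{and}\qquad
|\Omega(e_1,e_3)|\geqslant|\Omega(e_0,e_2)|.
\]
\end{lemma}

\begin{proof}
Put $Jw=(\bar w_2,-\bar w_1,\bar w_4,-\bar w_3,0,\dots,0)$. Then
$\Omega(v,w)=\langle v,Jw\rangle$ and
$\langle w,w\rangle\leqslant\langle Jw,Jw\rangle$. The numbers
$a_{ij}=|\Omega(e_i,e_j)|^2$ satisfy $a_{ij}=a_{ji}$ and $a_{jj}=0$. The
orthogonal complement of $e_0,\dots,e_3$ contains no positive vector, so
expanding $Je_j$ along the $e_i$ and this complement gives
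\[
(-1)^{j+1}\leqslant\langle Je_j,Je_j\rangle\leqslant-a_{0j}+a_{1j}-a_{2j}+a_{3j},
\qquad j=0,1,2,3.
\]
The case $j=3$ implies $1\leqslant a_{13}-a_{03}$. The sum of the four
inequalities is $0\leqslant2a_{13}-2a_{02}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

By Lemma~\ref{lem:max} and the compactness of $X$, we can multiply the hyperbolic
metric by a positive constant so that
\begin{equation}\label{eq:metric}
|\tau(\xi)|-|\beta(\xi)|\geqslant|\xi|
\qquad\text{for every real tangent vector }\xi.
\end{equation}
Let $d$ be the resulting distance on $\wX$.

The scalar curvature form of $\mathrm D$ is exact on $\wX$, so $\mathrm D$
becomes flat there after we add an imaginary scalar $1$-form. This flat
connection preserves $\langle\cdot,\cdot\rangle$ and identifies the pullback of
$\cE$ with $\wX\times\C^{2,n+1}$. The equivariant map is
$f(x)=(\cE_1\oplus\cE_3)_x$. Choose smooth $h$-unit sections $e_0,e_1,e_3$ of the
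line bundles $\cE_0,\cE_1,\cE_3$ over $\wX$, and regard them as maps to
$\C^{2,n+1}$. Since $\nabla$ is unitary and preserves each summand, there are
real $1$-forms $\theta_0,\theta_3$ such that
\begin{equation}\label{eq:frame}
\begin{aligned}
\dd e_0(\xi)&=\iu\,\theta_0(\xi)e_0+\tau(\xi)e_0+\gamma(\xi)^*e_0,\\
\dd e_3(\xi)&=\iu\,\theta_3(\xi)e_3+\gamma(\xi)e_3+\beta(\xi)^*e_3.
\end{aligned}
\end{equation}

Fix $x,y\in\wX$. Choose a basis as in \eqref{eq:cartan} for $P=f(x)$ and
$P'=f(y)$, and let $\Omega$ be the constant form \eqref{eq:omega}. Define
functions on $\wX$ by
\[
s=\Omega(e_0,e_3),\qquad u=\arcsinh|s|.
\]
The first inequality of Lemma~\ref{lem:skew} says that
$|\Omega(e_1,e_3)|\geqslant\cosh u$ everywhere.

We first look at $u$ at the two given points. We have $e_0(x)\in P^\perp$,
$e_3(x)\in P$ and $\Omega(P^\perp,P)=0$, so $u(x)=0$. At $y$, the vectors
$e_1,e_3$ form an orthonormal basis of $P'$. It differs from the basis in
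\eqref{eq:cartan} by a unitary matrix, and hence
\begin{equation}\label{eq:upper}
\cosh u(y)\leqslant\bigl|\Omega(e_1(y),e_3(y))\bigr|
=\cosh\sigma_1\cosh\sigma_2-\sinh\sigma_1\sinh\sigma_2
=\cosh(\sigma_1-\sigma_2).
\end{equation}

Next we differentiate $s$ using \eqref{eq:frame}. The terms containing $\gamma$
vanish, because $\gamma(\xi)^*e_0$ is a multiple of $e_3$ and $\gamma(\xi)e_3$ is
a multiple of $e_0$. Thus
\[
\dd s=\iu\,(\theta_0+\theta_3)\,s+L,\qquad
L(\xi)=\Omega\bigl(\tau(\xi)e_0,e_3\bigr)+\Omega\bigl(e_0,\beta(\xi)^*e_3\bigr).
\]
Here $\tau(\xi)e_0$ is a multiple of $e_1$ of norm $|\tau(\xi)|$, and
$\beta(\xi)^*e_3=|\beta(\xi)|\,e_2$ for some $h$-unit vector $e_2\in\cE_2$. By
Lemma~\ref{lem:skew} and \eqref{eq:metric},
\[
|L(\xi)|\geqslant\bigl(|\tau(\xi)|-|\beta(\xi)|\bigr)\,|\Omega(e_1,e_3)|
\geqslant|\xi|\cosh u.
\]
So $L$ is a real linear isomorphism from each tangent plane onto $\C$. At a zero
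of $s$ we have $\dd s=L$, and therefore the zeros of $u$ are isolated. At any
other point, choose a unit vector $\xi$ such that $L(\xi)$ is a positive multiple
of $s$. Then
\[
\cosh u\cdot\dd u(\xi)=\dd|s|(\xi)
=\frac{\operatorname{Re}\bigl(\bar s\,\dd s(\xi)\bigr)}{|s|}
=|L(\xi)|\geqslant\cosh u,
\]
which shows that $|\dd u|\geqslant1$.

Lemma~\ref{lem:flow} now applies. Together with $u(x)=0$ and \eqref{eq:upper}, it
gives the desired estimate
\[
d(x,y)\leqslant u(y)\leqslant\sigma_1-\sigma_2.
\]
Taking $o=f(x)$ and $y=\eta x$, we obtain \eqref{eq:anosov} from the
Milnor--\v{S}varc lemma. Finally, $f$ is Lipschitz because it is smooth and
equivariant and $X$ is compact. The estimate provides the lower Lipschitz bound.
\qed

\section{Stability and the character variety}\label{sec:stable}

\subsection{Stable bundles with prescribed Toledo invariant}

The construction below is adapted from \cite[Section 6.2]{LZ}. Its input is the
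following lemma, which rests on the classical fact that direct images under
unramified covers preserve semistability (see, for example,
\cite[Lemma 3.1]{Wei}).

\begin{lemma}\label{lem:cover}
Let $D$ be a reduced effective divisor on $X$, let $r\geqslant1$ and let
$m\in\Z$. There is an exact sequence $0\to\cP\to\cR\to\cO_D\to0$ in which $\cP$
and $\cR$ are semistable bundles of rank $r$ and $\deg\cR=m$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to X$ be a connected unramified cyclic cover of degree $r$. For
any line bundle $\cN$ on $Y$, the bundle $\pi^*\pi_*\cN$ is the direct sum of the
$r$ deck translates of $\cN$. It is therefore semistable of degree $r\deg\cN$,
and it follows that $\pi_*\cN$ is semistable of degree $\deg\cN$. Now take $\cN$
of degree $m$, and let $\widehat D$ consist of one point of $Y$ above each point
of $D$. The bundles $\cR=\pi_*\cN$ and $\cP=\pi_*(\cN(-\widehat D))$ have the
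required properties.
\end{proof}

\begin{proposition}\label{prop:stable}
For every $t\in\mathscr T_*$ with $t\leqslant0$, there is a stable $4$-cyclic
Higgs bundle with Toledo invariant $t$ and $\tr(\Phi^4)\neq0$.
\end{proposition}

\begin{proof}
Put $\varepsilon=0$ if $(n+3)t\in4\Z$. Otherwise $n$ is even and
$(n+3)t\in4\Z+2$, and we put $\varepsilon=1$. In both cases
$(n+3)(t+2\varepsilon)\in4\Z$. Set
\[
\mu=-\frac{t+2\varepsilon}{4},\qquad m=(n+3)\mu+4(g-1)+\varepsilon\in\Z.
\]
By Bertini's theorem, there is a nonzero $q\in H^0(\cK^4)$ with simple zeros.
Write its divisor as $D_0+D$, where $D_0$ and $D$ are effective of degrees
$\varepsilon$ and $8(g-1)-\varepsilon$. Since $-4(g-1)<t\leqslant0$, we have
\begin{equation}\label{eq:slopes}
\begin{aligned}
m-(n-1)\mu&=4(g-1)-t-\varepsilon>0,\\
m-\deg D-(n-1)\mu&=-4(g-1)-t<0.
\end{aligned}
\end{equation}

\emph{Construction.} Let $\cE_0=\cO$, $\cE_1=\cK^{-1}$ and $\cE_3=\cK(-D_0)$. Let
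$\tau$ be the identity and let $\gamma\colon\cK(-D_0)\to\cK$ be the inclusion.
Multiplication by $q$ is an injection
\[
\cA:=\cE_1\cK^{-1}=\cK^{-2}\longrightarrow\cB:=\cE_3\cK=\cK^2(-D_0)
\]
with cokernel isomorphic to $\cO_D$. We factor it as
$\cA\xrightarrow{\alpha}\cE_2\xrightarrow{\beta}\cB$, where $\cE_2$ has rank $n$
and degree $\deg\cA+m$.

If $n=1$, then \eqref{eq:slopes} says that $0<m<\deg D$. We take $\cE_2=\cA(D')$
for a divisor $0\leqslant D'\leqslant D$ of degree $m$. If $n>1$, we apply
Lemma~\ref{lem:cover} with $r=n-1$, and let $\cE_2\subset\cR\oplus\cB$ be the
subsheaf of pairs whose two entries have the same image in $\cO_D$. It is
torsion-free, hence a vector bundle. The two projections give exact sequences
\[
0\to\cA\xrightarrow{\ \alpha\ }\cE_2\to\cR\to0,\qquad
0\to\cP\to\cE_2\xrightarrow{\ \beta\ }\cB\to0,
\]
with $\beta\alpha=q$.

In either case $\tr(\Phi^4)=4q$ and $\deg\cE=m-4(g-1)-\varepsilon=(n+3)\mu$. So
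$\mu(\cE)=\mu$, and the Toledo invariant \eqref{eq:toledo} equals
$-2\varepsilon-4\mu=t$.

\emph{Stability.} Let $\cC\subset\cE$ be the rank four subbundle generated by the
image of $\Phi$. We work over the field $\C(X)$ of meromorphic functions,
trivializing $\cK$ by a meromorphic $1$-form which is finite and nonzero at some
zero of $q$. Over this field, $\Phi$ permutes the four lines
$\cE_0,\cE_1,\alpha(\cA),\cE_3$ spanning $\cC$ cyclically, and the characteristic
polynomial of $\Phi|_\cC$ is $\lambda^4-q$. This polynomial is irreducible, by
Eisenstein's criterion at the chosen simple zero. Hence $\cC$ has no proper
nonzero invariant subbundle. This settles the case $n=1$, where $\cC=\cE$.

For $n>1$ we have $\ker\Phi=\cP$ and $\cE/\cC=\cR$, and \eqref{eq:slopes} says
that $\mu(\cP)<\mu<\mu(\cR)$. Let $\cF\neq0,\cE$ be an invariant subbundle. If
$\Phi$ vanishes on $\cF$, then $\cF\subset\cP$, so
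$\mu(\cF)\leqslant\mu(\cP)<\mu$. Otherwise $\cF\cap\cC$ is nonzero and invariant,
so $\cF\supset\cC$. Then $\cE/\cF$ is a quotient of $\cR$. Thus
$\mu(\cE/\cF)\geqslant\mu(\cR)>\mu$, which again gives $\mu(\cF)<\mu$.
\end{proof}

\subsection{Character variety}

Irreducible representations are reductive, and they form an open subset of
$\Hom(\Gamma,G)$ because Grassmannians are compact. We need two further standard
results.

\begin{fact}\label{fact:char}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Lab,GW}, together with \cite{KLP,BPS}.)} The representations
satisfying \eqref{eq:anosov} for some $c,C>0$ form an open subset of
$\Hom(\Gamma,G)$.
\item \textup{(\cite[Section 1]{Gol}, \cite[Section 1]{JM}.)} Near the class of an
irreducible representation with trivial centralizer in $G$, the space $\fX$ is a
smooth manifold of dimension $(2g-2)\dim G$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:open}
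The classes of irreducible Anosov representations form an open subset
$\mathscr U\subset\fX$, which is a smooth manifold of dimension $\dim_\R\fX$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:char}, it suffices to show that such a representation $\rho$
has trivial centralizer. Let $T\in\UU_{2,n+1}$ lift an element of the
centralizer, and let $A$ lift $\rho(\eta)$ for some $\eta\neq1$. Then
$TAT^{-1}=\zeta A$ with $|\zeta|=1$. The word length of $\eta^j$ grows linearly
in $j$. By \eqref{eq:anosov} and the spectral radius formula for $A$ and
$\wedge^2A$, the matrix $A$ has exactly one eigenvalue of largest modulus. Since
$A$ and $\zeta A$ have the same spectrum, $\zeta=1$. This holds for every
$\eta\neq1$, so $T$ is scalar by Schur's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Complex conjugation is an automorphism of $G$ which preserves $\mathscr U$ and
changes the sign of the Toledo invariant. We may therefore assume that
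$t\leqslant0$.

Let $(\cE,\Phi)$ be given by Proposition~\ref{prop:stable}. For real
$r\geqslant1$, the Higgs bundle $(\cE,r\Phi)$ is stable and $4$-cyclic, with
Toledo invariant $t$. Its monodromy $\rho_r$ is irreducible by
Fact~\ref{fact:NAH}(1) and Anosov by Theorem~\ref{thm:gap}. The path
$r\mapsto(\cE,r\Phi)$ leaves every compact subset of $\mathcal M$ as
$r\to\infty$, because $\tr((r\Phi)^4)=r^4\tr(\Phi^4)$ tends to infinity. By
Fact~\ref{fact:NAH}(2), $r\mapsto[\rho_r]$ is a continuous path in
$\mathscr U\cap\fX_t$ which leaves every compact subset of $\fX$. Let
$\mathscr U_t$ be the connected component of $\mathscr U$ containing this path.
Part (1) now follows from Lemma~\ref{lem:open}.

For part (2), note that $\mathscr U_t$ is a connected manifold of dimension at
least two. So there is an immersed curve $\R\to\mathscr U_t$ passing through
$[\rho_1],[\rho_2],[\rho_3],\dots$. Its normal bundle is trivial. Exponentiating
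$k-1$ independent normal fields extends the curve to an immersion of a tubular
neighborhood of $\R\times\{0\}$ in $\R\times\R^{k-1}$. This neighborhood is
diffeomorphic to $\R^k$. Its image contains all the points $[\rho_j]$, so it is
not relatively compact in $\fX_t$. The remaining assertions hold at every point
of $\mathscr U_t$.
\qed

\end{document}
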